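\documentclass[aps,pra,amsmath,amssymb,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\gb}{\Delta\gamma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Sharp threshold for the superradiant burst of indistinguishable atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when $N$ fully excited indistinguishable atoms, with single-atom decay rate $\gamma_0$ and cooperative decay rate $\gamma$, emit a superradiant burst, i.e.\ radiate at some time faster than they do initially. The known condition $\gamma>\gamma_0/\sqrt{N-1}$, which follows from the initial slope of the radiated energy rate, is far from necessary. We prove that the burst sets in at $\gamma_c=\gamma_0[\ln N-\ln\ln N+C_*+o(1)]/[(1-\ln2)N]$, where the constant $C_*$ is fixed by an explicit nonlinear equation. We obtain the large-$N$ limit of the pulse, uniformly in time, in the critical window and for all larger $\gamma$, as well as closed-form bounds for every $N$. We show that a negative initial slope can be followed by a peak of order $N^{3/2}\gamma_0$, the largest order that such a slope allows for any matrix of decay rates. No mean-field approximation is made.
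\end{abstract}

\maketitle

\section{Introduction}

Excited atoms that decay into a common field can synchronize and release their energy in a short and intense pulse~\cite{Dic54,Gro82}. In practice, this superradiant decay competes with the independent emission of each atom. How much independent emission the burst can tolerate is therefore one of the basic questions about cooperative radiation.

Damanet, Braun and Martin addressed this question for indistinguishable atoms with quantized motion~\cite{Dam16a,Dam16b}. In their master equation, the dissipation is described by the single-atom rate $\gamma_0$ and by one cooperative rate $\gamma$, which is set by the motional state. The same dissipator describes atoms coupled identically to a bad cavity or a waveguide while also emitting into free space~\cite{Sha18,Mal22}. They showed that the radiated energy rate initially increases when
\begin{equation}\label{slope}
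\gamma>\frac{\gamma_0}{\sqrt{N-1}} .
\end{equation}
On the basis of numerical solutions for $N\leqslant30$, they identified this sufficient condition with the point where superradiance is lost. For large $N$, a mean-field approximation gave them a pulse of height $N^2\gamma/4$.

The initial slope has since become the standard criterion for a burst in arbitrary geometries~\cite{Mas22,Rob21}. Mok \emph{et al.}~\cite{Mok23} observed that, in the present model, the second derivative is positive at the boundary of Eq.~(\ref{slope}) when $N\geqslant19$. They found numerically a narrow range of delayed bursts, of relative height about $10^{-6}$. Malz, Trivedi and Cirac~\cite{Mal22} obtained the limit $N\to\infty$ rigorously at fixed $\gamma/\gamma_0$, where the pulse reduces to that of pure superradiance~\cite{Deg71,Haa72}. The closest work to ours is the scaling theory of Bassler, Lyne and Cuerda~\cite{Bas26} (see also~\cite{Ras26}). From mean-field equations supported by Monte Carlo simulations, they found that the peak of $\langle J_+J_-\rangle$ ceases to scale as $N^2$ when $(\gamma_0-\gamma)\ln N/(N\gamma)$ exceeds $1-\ln2$, and that its prefactor vanishes linearly at this point.

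In this paper, we prove that the burst of the total radiated energy rate sets in at
\begin{equation}\label{main}
\gamma_c=\gamma_0\,\frac{\ln N-\ln\ln N+C_*+o(1)}{(1-\ln2)\,N},
\end{equation}
and we characterize the constant $C_*$. The leading term agrees with the mean-field boundary of Ref.~\cite{Bas26}. The next two terms locate the threshold within a window that scaling exponents do not resolve. In this window, quantum fluctuations, saturation and independent emission all matter at leading order, and the pulse has a new limiting shape. We also determine the pulse for every $\gamma$ above the window, including all regimes with $\gamma/\gamma_0\to0$, which the theorems of Ref.~\cite{Mal22} do not cover.

Section II recalls the master equation and gives the exact identities on which the analysis rests. Section III contains bounds valid for every $N$. In section IV, we state the limit of the pulse and derive Eq.~(\ref{main}) and its consequences. The remaining proofs are given in the Appendices.

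\section{Master equation in the coupled spin basis}

\subsection{Standard form}

Let $N\geqslant2$, $0\leqslant\gamma\leqslant\gamma_0$ and $\gb=\gamma_0-\gamma$. The internal state of the atoms obeys~\cite{Dam16b}
\begin{equation}\label{meq}
\frac{d\rho}{dt}=-\frac{i}{\hbar}[H_{\rm dd},\rho]+\gamma\,\mathcal{D}[J_-]\rho+\gb\sum_{j=1}^N\mathcal{D}[\sigma_-^{(j)}]\rho ,
\end{equation}
with $\mathcal{D}[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, $J_\pm=\sum_j\sigma_\pm^{(j)}$, $J_z=\frac12\sum_j\sigma_z^{(j)}$ and $H_{\rm dd}=\hbar\Delta_{\rm dd}(J_+J_--J_z-N/2)$. The initial state is $|e,\dots,e\rangle$ throughout. The normalized radiated energy rate is
\begin{equation}\label{rate}
I(t)=-\frac{d\langle J_z\rangle}{dt}=\gamma\langle J_+J_-\rangle+\gb\Big(\langle J_z\rangle+\frac N2\Big),
\end{equation}
so that $I(0)=N\gamma_0$. As in Refs.~\cite{Dam16b,Mok23}, we say that there is a burst when $I_{\max}=\max_tI(t)$ exceeds $I(0)$.

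\subsection{Populations as a Markov chain}

The operators that commute with $J_z$ and with all permutations of the atoms are the functions of the quantum numbers $(J,M)$ of the coupled spin basis. The adjoint of Eq.~(\ref{meq}) preserves this commutative algebra. It acts on it as the generator $\cG$ of a finite Markov chain, which starts at $J=M=N/2$ and does not depend on $\Delta_{\rm dd}$~\cite{Cha08,Dam16b}. We write $\E$ for averages over this chain and define
\begin{equation}
n=M+\frac N2,\qquad Q=(J+M)(J-M+1),\qquad R=\gamma Q+\gb\,n .
\end{equation}
Here $n$ is the number of excitations, $Q$ is the eigenvalue of $J_+J_-$ and $R$ is the total jump rate, so that $I=\E R$. Every jump lowers $n$ by one. Hence, for any functions $a(J,M)$ and $\varphi(n)$,
\begin{equation}\label{rule}
\cG[a\,\varphi(n)]=\varphi(n-1)\,(\cG a+Ra)-\varphi(n)\,Ra .
\end{equation}

\subsection{Exact identities}

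We will not need the individual transition rates. Instead, we use the eigenvalues of $J_+^kJ_-^k$,
\begin{equation}\label{Qk}
Q_k=\prod_{j=0}^{k-1}\big[Q+j(2M-1-j)\big]\geqslant0 ,
\end{equation}
and the following lemma, proved in Appendix A. We write $x_+=\max(x,0)$.

\begin{lemma}\label{lem:id}
Let $A=2\gamma(M-1)-\gb$ and $A_k=kA-k(k-1)\gamma$. Then
\begin{align}
&\cG Q_k=A_kQ_k, \label{id1}\\
&\cG Q^2-2Q\,\cG Q=Q\big[4\gamma(M-1)^2+N\gb\big], \label{id2}\\
&\cG\big[Q+(M-\tfrac12)_+^2\big]\leqslant0. \label{id3}
\end{align}
\end{lemma}

Along each trajectory, we split $Q$ into an accumulated gain $e^{G}$ and a seed $Z$,
\begin{equation}\label{seed}
Q=NZe^{G},\qquad G(t)=\int_0^tA\,dt' .
\end{equation}
By Eq.~(\ref{id1}), $Z$ is a non-negative martingale with mean one.

\section{Radiated energy rate for finite $N$}

The collective part of Eq.~(\ref{rate}) can be bounded on both sides in closed form. The proof is given in Appendix B.

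\begin{proposition}\label{prop}
Let $\Gamma_1=N\gamma+\gb$ and
\begin{equation}
m(t)=1+2\gamma\int_0^te^{(2\gamma-\gb)t'}dt',\qquad U(t)=Ne^{-\Gamma_1t}\,m(t)^{N-1}.
\end{equation}
For all $N$, $\gamma$ and $t$,
\begin{equation}\label{bounds}
N\exp\Big[-\Gamma_1t+2(N-1)\gamma\int_0^te^{-\gb\,t'}dt'-4\gamma^2\int_0^t(t-t')U(t')\,dt'\Big]\leqslant\langle J_+J_-\rangle\leqslant U(t).
\end{equation}
\end{proposition}

For $\gamma>0$, it is convenient to introduce
\begin{equation}
g=\frac1\delta=\frac{N\gamma}{\gb},\qquad s=N\gamma t,\qquad \bar w(s)=2e^{-\delta s}-1,\qquad \bar G(s)=\int_0^s(\bar w-\delta)\,ds' .
\end{equation}
The function $\bar w$ is the inversion $2\langle J_z\rangle/N$ that independent emission alone would leave, and $\bar G$ is the corresponding logarithmic gain. Since $\ln m\leqslant m-1$,
\begin{equation}\label{Ubar}
U\leqslant Ne^{\bar G(s)+r(s)},\qquad r(s)=2\int_0^se^{-\delta s'}\big(e^{2s'/N}-1\big)ds' .
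\end{equation}
The remainder $r$ tends to zero uniformly for $s=\mathcal{O}(\ln N)$. If $g=\mathcal{O}(\ln N)$, it does so uniformly for all $s$, because then $r\leqslant4g^2/(N-2g)$.

These bounds already show that Eq.~(\ref{slope}) can miss a sizable burst. Take $N=10^4$ and $\gamma=\gamma_0/200$, about half the value required by Eq.~(\ref{slope}), and let $t=0.16/\gamma_0$. The right-hand side of Eq.~(\ref{Ubar}) is then log-concave in time. At this $t$ it is smaller than $769N$, and its logarithmic derivative exceeds $0.688N\gamma$. The last term in the exponent of Eq.~(\ref{bounds}) is thus smaller in magnitude than $4\times769/(10^4\times0.688^2)<0.65$, while the first two terms add up to more than $6.63$. Therefore $\langle J_+J_-\rangle>390N$ and $I(t)>1.9\,I(0)$.

\section{Superradiance for large $N$}

The inversion $\bar w$ vanishes at $\gb\,t=\ln2$. At that time $e^{\bar G}=\frac12e^{\kappa g}$, where
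\begin{equation}
\kappa=1-\ln2 .
\end{equation}
This is the amplification identified in Ref.~\cite{Bas26}. Without saturation, it would give a collective emission rate $\lambda N\gb$, with
\begin{equation}\label{lambda}
\lambda=\frac{g\,e^{\kappa g}}{2N}.
\end{equation}
The parameter $\lambda$ increases from $0$ to $\infty$ as $\gamma$ goes from $0$ to $\gamma_0$. We will see that it alone decides whether there is a burst at large $N$.

\subsection{Limiting pulse shapes}

In the limit, saturation turns an unsaturated profile $f(x)$ into the non-negative solution of
\begin{equation}\label{volterra}
y(x)=f(x)\exp\Big[-2\int_{-\infty}^x(x-x')\,y(x')\,dx'\Big].
\end{equation}
We need only $f=\mu e^{x}$ and $f=\mu e^{-x^2/2}$, with $\mu>0$. In both cases $\Theta=\ln(f/y)\geqslant0$ obeys a Volterra equation with an integrable kernel and the Lipschitz nonlinearity $e^{-\Theta}$. Picard iteration gives a unique solution, which is smooth in $x$ and $\mu$. The solution is then averaged over an exponentially distributed seed $W$, an idea that goes back to Refs.~\cite{Deg71,Haa72}.

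The exponential profile gives the known pulse of pure superradiance,
\begin{equation}\label{h}
h(x)=\int_0^\infty e^{-W}\frac{We^x}{(1+We^x)^2}\,dW ,
\end{equation}
whose maximum is $h_*\approx0.196$~\cite{Deg71,Mal22}. For the Gaussian profile, we denote the solution by $y_\mu$. It satisfies $(\ln y_\mu)''=-1-2y_\mu$. We define the critical pulse and its height by
\begin{equation}\label{Y}
Y(x;\lambda)=\int_0^\infty e^{-W}y_{\lambda W}(x)\,dW\leqslant\lambda e^{-x^2/2},\qquad F(\lambda)=\max_xY(x;\lambda).
\end{equation}
A larger seed also produces an earlier pulse, so the monotonicity of $F$ is not obvious. It is proved in Appendix D.

\begin{lemma}\label{lem:F}
The function $F$ is continuous and strictly increasing. The equation $F(\lambda_c)=1/2$ has a unique solution, and $e/2<\lambda_c<4$.
\end{lemma}

\subsection{Height and delay time of the pulse}

For $0<\gamma<\gamma_0$, let $v\in(0,1)$ and $t_d$ be defined by
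\begin{equation}\label{v}
g\,\Lambda(v)=\ln\frac{2Nv^2}{1+v},\qquad \Lambda(v)=1-v-\ln\frac{2}{1+v},\qquad t_d=\frac1{\gb}\ln\frac2{1+v}.
\end{equation}
The root $v$ is unique, since the left-hand side decreases from $\kappa g$ to $0$ while the right-hand side increases from $-\infty$ to $\ln N$. It is the inversion $\bar w$ that remains at the time $t_d$. For $\gb=0$, we set $v=1$ and $t_d=\ln N/(N\gamma)$.

\begin{theorem}\label{th:pulse}
Let $N\to\infty$, with $\gamma/\gamma_0$ depending on $N$.

(i) If $\lambda\to\lambda_\infty\in(0,\infty)$, then, uniformly in $t\geqslant0$,
\begin{equation}\label{crit}
I(t)=N\gb\Big[e^{-\gb\,t}+Y\big(\sqrt g\,(\gb\,t-\ln2);\lambda_\infty\big)+o(1)\Big].
\end{equation}

(ii) If $\lambda\to\infty$, then $gv^2\to\infty$, $Nv^2\to\infty$ and, uniformly in $t\geqslant0$,
\begin{equation}\label{super}
I(t)=N^2\gamma v^2\Big[h\big(N\gamma v\,(t-t_d)\big)+o(1)\Big].
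\end{equation}
In particular, $I_{\max}\sim h_*N^2\gamma v^2$.
\end{theorem}

The proof is given in Appendix C. Part (ii) holds however slowly $\lambda$ diverges, and so covers three regimes. For $g\gg\ln N$, Eq.~(\ref{v}) gives $v\to1$, and the mean-field height $N^2\gamma/4$ of Ref.~\cite{Dam16b} is replaced by $h_*N^2\gamma$. For $g/\ln N\to b\in(1/\kappa,\infty)$, the height is reduced by the further factor $v^2$, with $\Lambda(v)\to1/b$. This factor vanishes linearly as $b\to1/\kappa$, which proves the linear closing found in Ref.~\cite{Bas26} for this model. Finally, for $1\ll\ln\lambda\ll\ln N$, the expansion $\Lambda=\kappa-v^2/2+\mathcal{O}(v^3)$ gives $I_{\max}\sim2h_*N\gamma_0\ln\lambda$.

\subsection{Critical value of the decay rate}

At the time of the critical pulse, independent emission supplies half of the initial rate. The collective pulse has to supply the other half, which leads to our main result.

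\begin{theorem}\label{th:main}
For every $\varepsilon>0$ there is an $N_0$ such that the following holds for all $N\geqslant N_0$ and $0\leqslant\gamma\leqslant\gamma_0$. If $\lambda\geqslant\lambda_c+\varepsilon$, there is a burst. If $\lambda\leqslant\lambda_c-\varepsilon$, then $I(t)<I(0)$ for all $t>0$.

Consequently, the infimum of the rates $\gamma$ with a burst and the supremum of those without one are both given by Eq.~(\ref{main}), with
\begin{equation}
C_*=\ln(2\kappa\lambda_c),\qquad -0.19<C_*<0.90 .
\end{equation}
\end{theorem}

\begin{proof}
The case $\gamma=0$ is trivial. By passing to subsequences, it suffices to consider $\lambda\to\lambda_\infty\in[0,\infty]$ with $\lambda_\infty\neq\lambda_c$. If $\lambda_\infty=\infty$, Eq.~(\ref{super}) gives
\[
\frac{I_{\max}}{I(0)}\sim\frac{h_*v^2}{1/g+1/N}\to\infty .
\]
If $\lambda_\infty$ is finite, then $g\leqslant4\ln N$ for large $N$, and $\gb/\gamma_0\to1$. For $\lambda_\infty>\lambda_c$, Eq.~(\ref{crit}) and Lemma~\ref{lem:F} give $I_{\max}/I(0)\to\frac12+F(\lambda_\infty)>1$.

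Now let $\lambda_\infty<\lambda_c$ and $\tau=\gb\,t$. From $\cG n\leqslant-\gb\,n$ and $A\leqslant N\gamma$ we have $\E n\leqslant Ne^{-\tau}$ and $\E Q\leqslant Ne^{g\tau}$. For $0<\tau\leqslant1/10$ and large $N$, it follows that
\begin{equation}\label{dip}
\frac{I(t)-I(0)}{N\gb}\leqslant e^{-\tau}-1+\frac gN\big(e^{g\tau}-1\big)\leqslant\tau\Big(-\frac9{10}+\frac{g^2e^{g/10}}N\Big)<0 .
\end{equation}
It remains to treat $\tau\geqslant1/10$. If $\lambda_\infty=0$, Eq.~(\ref{Ubar}) and $\bar G\leqslant\kappa g$ give $I/(N\gb)\leqslant e^{-1/10}+2\lambda e^{r}<1$. If $\lambda_\infty>0$, choose $X$ such that $e^{-1/10}+\lambda_\infty e^{-X^2/2}<1$. Equation~(\ref{crit}) then gives $I<N\gb$ for $\sqrt g\,|\tau-\ln2|\geqslant X$. At the remaining times it gives $I/(N\gb)\leqslant\frac12+F(\lambda_\infty)+o(1)<1$. Since $N\gb\leqslant I(0)$, there is no burst.

Finally, at fixed $\lambda$, Eq.~(\ref{lambda}) yields $\kappa g=\ln N-\ln\ln N+\ln(2\kappa\lambda)+o(1)$, and $N\gamma/\gamma_0=Ng/(N+g)=g+o(1)$. Letting $\varepsilon\to0$ gives Eq.~(\ref{main}).
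\end{proof}

The bound~(\ref{dip}) holds throughout the critical window, so that the radiated energy rate first decreases. The burst appears when a second maximum, located at $t\simeq\ln2/\gamma_0$, overtakes the initial value. The time of the global maximum therefore jumps at the threshold from zero to the half-life of a single atom.

For an ideal Bose-Einstein condensate in an isotropic harmonic trap, $\gamma=\gamma_0e^{-\eta^2}$, with $\eta$ the Lamb-Dicke parameter~\cite{Dam16b}. Within Eq.~(\ref{meq}), the burst thus survives up to
\begin{equation}
\eta_c^2=\ln N-\ln\ln N+\ln\kappa+o(1),
\end{equation}
asymptotically twice the value $\frac12\ln(N-1)$ given by Eq.~(\ref{slope}).

\subsection{Largest burst after a negative initial slope}

Consider now an arbitrary matrix of decay rates $\gamma_{ij}$ with $\gamma_{ii}=\gamma_0$, for which $I=\sum_{ij}\gamma_{ij}\langle\sigma_+^{(i)}\sigma_-^{(j)}\rangle$. For the fully excited state, the initial slope is $I'(0)=\sum_{i\neq j}|\gamma_{ij}|^2-N\gamma_0^2$~\cite{Mas22,Rob21}.

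\begin{corollary}
For any matrix of decay rates with $I'(0)\leqslant0$,
\begin{equation}\label{univ}
I_{\max}\leqslant N\gamma_0\Big(1+\tfrac12\sqrt{N-1}\Big).
\end{equation}
This order is attained: for Eq.~(\ref{meq}) with $\gamma=\gamma_0/\sqrt N$, one has $I'(0)<0$ and $I_{\max}\sim h_*N^{3/2}\gamma_0$.
\end{corollary}

\begin{proof}
In any state, $|\langle\sigma_+^{(i)}\sigma_-^{(j)}\rangle|\leqslant1/2$ for $i\neq j$. The Cauchy-Schwarz inequality applied to the off-diagonal terms of $I$ gives Eq.~(\ref{univ}). For $\gamma=\gamma_0/\sqrt N$, we have $I'(0)=-\gamma_0^2$ and $g\sim\sqrt N$, so that Theorem~\ref{th:pulse}(ii) applies with $v\to1$.
\end{proof}

\section{Conclusions}

We have determined the large-$N$ threshold for the superradiant burst of indistinguishable atoms. The critical cooperative rate is smaller than the initial-slope value by a factor of order $\sqrt N/\ln N$. Between the two values, the emission first decreases and then revives, to a peak that can exceed the initial rate by a factor of order $\sqrt N$. No other matrix of decay rates can violate the initial-slope criterion by a larger order. We have also obtained the shape, height and delay of the pulse from the critical window up to pure superradiance.

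The constant $\lambda_c$ is defined exactly by Eq.~(\ref{Y}) and Lemma~\ref{lem:F}, but we have only bracketed its numerical value. We have not estimated the rate of convergence in Theorems~\ref{th:pulse} and~\ref{th:main}. At a given $N$, Proposition~\ref{prop} provides explicit bounds.

\section*{Appendix A : Proof of the exact identities}

The operator $J_+^kJ_-^k$ is a sum of tensor products of the single-atom operators $\sigma_+$, $\sigma_-$, $\sigma_+\sigma_-$ and $1$. Each product contains $k$ raising and $k$ lowering operators. The adjoint of $\mathcal{D}[\sigma_-]$ multiplies these four operators by $-\frac12$, $-\frac12$, $-1$ and $0$, respectively. Independent emission therefore contributes $-k\gb\,Q_k$ to $\cG Q_k$. Collective emission contributes $\gamma(Q_{k+1}-QQ_k)=\gamma k(2M-1-k)Q_k$. This proves Eq.~(\ref{id1}), and also
\begin{equation}\label{AR}
(A_k+R)\,Q_k=\gamma Q_{k+1}+\gb\,(n-k)\,Q_k .
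\end{equation}

Next, $Q^2=Q_2-2(M-1)Q$, and Eq.~(\ref{rule}) gives $\cG[(M-1)Q]=(M-2)AQ-RQ$. Hence
\begin{align*}
\cG Q^2&=2(A-\gamma)\big[Q^2+2(M-1)Q\big]-2(M-2)AQ+2RQ\\
&=2AQ^2+Q\big[2MA-4\gamma(M-1)+2\gb\,n\big].
\end{align*}
The last bracket equals $4\gamma(M-1)^2+N\gb$, which proves Eq.~(\ref{id2}).

For $M\geqslant3/2$, the left-hand side of Eq.~(\ref{id3}) is
\[
AQ-2(M-1)R=-\gb\,[Q+2(M-1)n]\leqslant0 .
\]
For $M\leqslant1$, we have $AQ\leqslant0$, and $(M-\frac12)_+^2$ cannot increase in a jump. \qed

\section*{Appendix B : Proof of the bounds for finite $N$}

The function $m\geqslant1$ satisfies $m'=2\gamma m-\gb(m-1)$. Equations~(\ref{rule}) and~(\ref{AR}), together with $Q_{k+1}\geqslant0$, give
\begin{align*}
\cG\big[Q_km^{n-k}\big]&=Q_km^{n-k-1}\big[A_km-(A_k+R)(m-1)\big]\\
&\leqslant Q_km^{n-k-1}\big[A_km-\gb(n-k)(m-1)\big].
\end{align*}
For $k=1,2$, we have $A_k-(k-1)A=2\gamma(n-k)-\Gamma_1$. The function $\Phi_k(t)=Q_ke^{-\Gamma_1t}m(t)^{n-k}$ thus satisfies
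\[
[\cG-(k-1)A]\,\Phi_k\leqslant\partial_t\Phi_k .
\]
It follows that $e^{-(k-1)G(t')}\Phi_k(t-t')$, evaluated along the chain at time $t'$, is a supermartingale for $0\leqslant t'\leqslant t$. Initially, $Q=N$ and $Q_2=2N(N-1)$. Comparing $t'=t$ with $t'=0$ yields
\begin{equation}\label{twobounds}
\E Q\leqslant U(t),\qquad \E\big[Q_2e^{-G}\big]\leqslant2NU(t).
\end{equation}
The first inequality is the upper bound in Eq.~(\ref{bounds}).

For the lower bound, let $\nu(t)=\E[(n-1)Z]$. Equation~(\ref{rule}) gives $(\cG-A)[(n-1)Q]=-(A+R)Q$. By Eqs.~(\ref{AR}) and~(\ref{twobounds}),
\[
\nu'=-\gb\,\nu-\frac\gamma N\,\E\big[Q_2e^{-G}\big]\geqslant-\gb\,\nu-2\gamma U ,
\]
and so $\nu(t)\geqslant(N-1)e^{-\gb\,t}-2\gamma\int_0^tU\,dt'$. Since $Z\geqslant0$ and $\E Z=1$, Jensen's inequality and the martingale property give
\[
\E Q=N\,\E\big[Ze^G\big]\geqslant Ne^{\E[ZG]}=N\exp\int_0^t(2\gamma\nu-\Gamma_1)\,dt' .
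\]
Inserting the bound on $\nu$ completes the proof. \qed

\section*{Appendix C : Convergence of the pulse}

In this Appendix, we prove both parts of Theorem~\ref{th:pulse} together. We use the time $s=N\gamma t$ and standard martingale tools for Markov chains (Dynkin's formula, optional stopping and Doob's inequalities~\cite{Eth86}). All estimates are for sufficiently large $N$, and $c,C$ denote positive constants independent of $N$.

\subsection*{1. Scales}

In case (i), we set $s_c=g\ln2$ and, in this Appendix only, $v=g^{-1/2}$. In case (ii), $v$ is given by Eq.~(\ref{v}) and $s_c=N\gamma t_d$, so that $\bar w(s_c)=v$ and $\bar G(s_c)=\ln(Nv^2)$. In both cases, let
\[
x=v(s-s_c),\qquad f_N(x)=\frac{e^{\bar G(s)}}{Nv^2}.
\]
We claim that
\begin{equation}\label{scales}
\delta\leqslant\frac1{\ln N},\qquad \frac1v\leqslant C\sqrt{\ln N},\qquad \frac\delta v\to0,\qquad \tfrac12\ln N\leqslant s_c\leqslant C\ln N,
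\end{equation}
and that $f_N\to f$ locally uniformly, with $f=\lambda_\infty e^{-x^2/2}$ in case (i) and $f=e^x$ in case (ii).

The bound on $\delta$ holds because $\lambda$ is bounded away from zero and $\kappa<1$. In case (i), $g\sim\ln N/\kappa$, and a Taylor expansion gives $\bar G=\kappa g-\ln2-x^2/2+o(1)$. This proves the claim in that case.

In case (ii), $\Lambda(v)\geqslant\kappa-v^2/2$ and Eq.~(\ref{v}) imply $gv^2/2+\ln(gv^2)\geqslant\ln\lambda$. Hence $\delta/v^2\to0$, which also holds trivially if $\gb=0$. As $|\bar w'|\leqslant2\delta$, it follows that $\ln f_N(x)=x+o(1)$. The mean of $\bar w$ over $[0,s_c]$ is at least $\kappa/\ln2>0.44$. Thus $0.4\,s_c\leqslant\bar G(s_c)\leqslant\ln N$. If $g\geqslant10\ln N$, then $\delta s_c\leqslant1/4$ and $v>1/2$. Otherwise, $v^2\geqslant\delta>1/(10\ln N)$. Finally, $s_c\geqslant\bar G(s_c)\sim\ln N$, and the claim follows.

Since $\bar G$ is concave, the convergence of $f_N$ implies
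\begin{equation}\label{dom}
f_N(x)\leqslant Ce^{-|x|/2}
\end{equation}
for $x\leqslant0$ in both cases, and for all $x$ in case (i). Fix $X>0$ and let $s_X=s_c+X/v$. We have $\bar G(s_X)\sim\ln N$ and $s_X=\mathcal{O}(\ln N)$. By concavity again,
\begin{equation}\label{lin}
\bar G(s)\geqslant cs\qquad(0\leqslant s\leqslant s_X).
\end{equation}

\subsection*{2. Inversion and gain}

Let $w=2M/N$, $q=Q/N^2$ and $y^{(N)}=q/v^2$. Then
\begin{equation}\label{Iy}
I=N^2\gamma v^2\,\E y^{(N)}+N\gb\,\frac{1+\E w}2 .
\end{equation}
By Eq.~(\ref{Ubar}),
\begin{equation}\label{mean}
\E y^{(N)}(x)\leqslant2f_N(x)
\end{equation}
for $x\leqslant X$ in both cases, and for all $x$ in case (i).

Dynkin's formula reads $w(s)=1-\int_0^s[\delta(1+w)+2q]\,ds'+B(s)$, with $B$ a martingale. There are at most $N$ jumps, each of size $2/N$, so that $\E B^2\leqslant4/N$. By Doob's inequality, the event $\Omega=\{\sup_s|B|\leqslant N^{-1/4}\}$ has probability at least $1-4N^{-1/2}$. Solving the linear equation for $w$ gives
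\begin{equation}\label{w}
w=\bar w-D+\epsilon,\qquad D(s)=2\int_0^se^{-\delta(s-s')}q(s')\,ds',
\end{equation}
where $\epsilon(s)=B(s)-\delta\int_0^se^{-\delta(s-s')}B(s')\,ds'$. Thus $\E\epsilon=0$ and $|\epsilon|\leqslant2\sup|B|$.

Let $\Theta(s)=\int_0^sD\,ds'\geqslant0$. Since $A=N\gamma(w-\delta-2/N)$, we have on $\Omega$, uniformly for $s\leqslant s_X$,
\begin{equation}\label{yN}
G=\bar G-\Theta+o(1),\qquad y^{(N)}=Zf_N\,e^{-\Theta+o(1)} .
\end{equation}
In the variable $x$,
\begin{equation}\label{Theta}
\Theta(x)=2\int_{-vs_c}^xk_N(x-x')\,y^{(N)}(x')\,dx',\qquad k_N(z)=\int_0^ze^{-\delta z'/v}dz'\leqslant z ,
\end{equation}
and $k_N(z)\to z$ locally uniformly. By Eqs.~(\ref{dom}) and~(\ref{mean}), $\E\Theta(s_X)$ is bounded uniformly in $N$.

\subsection*{3. Distribution of the seed}

Let $s_1=\sqrt{\ln N}$ and $W_N=Z(s_1)$. We show that $W_N$ converges in distribution to an exponential variable $W$ of mean one.

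Let $T$ be the minimum of $s_1$ and the first time at which $w<1/2$. Since $\E Q\leqslant Ne^s$, the mean number of jumps before $s_1$ is at most $e^{s_1}+N\delta s_1=o(N)$. Hence $T=s_1$ with probability tending to one. Moreover, $G(T)\geqslant T/3$, so that $e^{-G(T)}$ is at most one and tends to zero in probability.

Fix $k$ and let $Z_k=Q_ke^{-kG}/N^k$. By Eq.~(\ref{id1}), $Z_ke^{k(k-1)s/N}$ is a martingale, with initial value $k!\,N!/[(N-k)!\,N^k]$. Optional stopping gives $\E Z_k(T)\to k!$. At time $T$, we have $0\leqslant2M-1-j\leqslant N$ for $j<k$, and Eq.~(\ref{Qk}) implies
\[
Z^k\leqslant Z_k\leqslant\big(Z+ke^{-G}\big)^k .
\]
By the first inequality, every moment of $Z(T)$ is bounded. The second inequality and the Cauchy-Schwarz inequality then give $\E[Z_k(T)-Z(T)^k]\to0$. Thus $\E Z(T)^k\to k!$ for all $k$. The exponential distribution is determined by these moments, which proves the assertion.

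\subsection*{4. Freezing of the seed}

Fix $K>0$. Let $T_K$ be the minimum of $s_X$ and the first time at which $\Theta>K$ or $|B|>N^{-1/4}$. Before $T_K$, Eqs.~(\ref{lin}) and~(\ref{w}) give $G\geqslant cs-K-1$. By Eq.~(\ref{id2}), the predictable quadratic variation of $Z$ grows at the rate
\[
\frac{e^{-2G}}{N^2}\,Q\Big[\frac{4(M-1)^2}N+N\delta\Big]\leqslant2Ze^{-G}.
\]
Writing $a\wedge b=\min(a,b)$, Doob's inequality and $\E Z=1$ give
\[
\E\sup_{s\geqslant s_1}\big|Z(s\wedge T_K)-Z(s_1\wedge T_K)\big|^2\leqslant8e^{K+1}\int_{s_1}^\infty e^{-cs}ds\to0 .
\]
The probability that $T_K<s_X$ is at most $\E\Theta(s_X)/K+4N^{-1/2}$. Letting $N\to\infty$ and then $K\to\infty$, we obtain
\begin{equation}\label{frozen}
\sup_{s_1\leqslant s\leqslant s_X}|Z(s)-W_N|\to0\quad\text{in probability}.
\end{equation}

\subsection*{5. Limit equation}

By Eq.~(\ref{scales}), the time $s_1$ corresponds to a value of $x$ that tends to $-\infty$. By Eqs.~(\ref{dom}) and~(\ref{mean}), the contribution of the times $s\leqslant s_1$ to Eq.~(\ref{Theta}) therefore tends to zero in mean. For the later times, we insert Eqs.~(\ref{yN}) and~(\ref{frozen}) and use dominated convergence. With $\Theta$ extended by zero to $x<-vs_c$, this gives
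\[
\Theta(x)=2W_N\int_{-\infty}^x(x-x')f(x')\,e^{-\Theta(x')}dx'+\varrho_N(x),
\]
where $\sup_{x\leqslant X}|\varrho_N|\to0$ in probability. Let $\widetilde\Theta$ solve the same equation with $\varrho_N=0$. By Gronwall's inequality,
\[
\sup_{x\leqslant X}|\Theta-\widetilde\Theta|\leqslant\sup_{x\leqslant X}|\varrho_N|\;\exp\Big[2W_N\int_{-\infty}^X(X-x')f(x')\,dx'\Big],
\]
which tends to zero in probability. The function $\tilde y=W_Nfe^{-\widetilde\Theta}$ is the solution of Eq.~(\ref{volterra}) for the profile $W_Nf$. Using Eqs.~(\ref{w}) and~(\ref{yN}) in the same way, we conclude that
\begin{equation}\label{path}
y^{(N)}(x)-\tilde y(x)\to0,\qquad \frac{D}{v}-2\int_{-\infty}^x\tilde y\,dx'\to0
\end{equation}
in probability, uniformly for $|x|\leqslant X$.

To pass to averages, take any convergent sequence $x_N$ in $[-X,X]$. The variables $Z(x_N)$ are non-negative, have mean one, and converge in distribution to $W$, which also has mean one. They are therefore uniformly integrable. On $\Omega$, we have $y^{(N)}\leqslant CZ$. Since $q\leqslant1$, the complement of $\Omega$ contributes at most $4N^{-1/2}/v^2\to0$ to $\E y^{(N)}$. Hence $\E y^{(N)}$ converges, uniformly on $[-X,X]$, to $Y(x;\lambda_\infty)$ in case (i) and to $h(x)$ in case (ii).

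\subsection*{6. Early and late times}

In case (i), Eqs.~(\ref{dom}) and~(\ref{mean}) hold for all $x$, so the convergence of $\E y^{(N)}$ is uniform in time. They also give $\E D\leqslant4v\int f_N\,dx\to0$, and so $(1+\E w)/2=e^{-\gb\,t}+o(1)$. Since $N^2\gamma v^2=N\gb$, Eq.~(\ref{Iy}) becomes Eq.~(\ref{crit}).

In case (ii), the second term of Eq.~(\ref{Iy}) is negligible because $\delta/v^2\to0$. The range $x\leqslant-X$ is again controlled by Eqs.~(\ref{dom}) and~(\ref{mean}). For $x\geqslant X$, Eq.~(\ref{id3}) gives
\[
\E y^{(N)}(x)\leqslant\E\Big[y^{(N)}(X)+\frac{w_+(s_X)^2}{4v^2}\Big].
\]
Let $z=We^X$. By Eqs.~(\ref{w}) and~(\ref{path}), $w(s_X)/v$ converges in distribution to $(1-z)/(1+z)$. It is at most $2$ on $\Omega$, and the complement of $\Omega$ is negligible as before. Therefore
\[
\limsup_{N\to\infty}\,\sup_{x\geqslant X}\E y^{(N)}(x)\leqslant\E\,\frac{z+\frac14(1-z)_+^2}{(1+z)^2}.
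\]
The right-hand side tends to zero as $X\to\infty$, and $h$ vanishes at $\pm\infty$. This proves Eq.~(\ref{super}). \qed

\section*{Appendix D : Monotonicity of the critical pulse height}

In this Appendix, we prove Lemma~\ref{lem:F}. Write $y=y_\mu$, $u=\partial_x\ln y$ and $\xi=\mu\,\partial_\mu\ln y$. Equation~(\ref{volterra}) gives $u=-x-2\int_{-\infty}^xy\,dx'$ and $u'=-1-2y$. Thus $u$ has exactly one zero, which lies at negative $x$, and
\begin{equation}\label{energy}
\tfrac12u^2+\ln y+2y=\ln\mu .
\end{equation}
Both $u$ and $\xi$ solve the linear equation $\chi''=-2y\chi$. Differentiating Eq.~(\ref{energy}) with respect to $\ln\mu$ gives their Wronskian, $u\xi'-u'\xi=1$.

We first show that
\begin{equation}\label{key}
u(x)+x\,\xi(x)<0\qquad\text{for all }x<0 .
\end{equation}
At the zero of $u$, we have $\xi=1/(1+2y)>0$, and Eq.~(\ref{key}) holds. It is thus enough to exclude equality at some $x_0<0$.

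Suppose that equality holds there. Let $z=x-x_0$ and regard $\chi=-u-x_0\xi$ as a function of $z$. Then $\chi(0)=0$ and $\chi'u-\chi u'=-x_0\neq0$. Differentiating Eq.~(\ref{volterra}) with respect to $x$ and $\mu$ gives
\begin{equation}\label{chi}
\chi(z)=z-2\int_{-\infty}^z(z-z')\,y\chi\,dz' .
\end{equation}
At $z=0$, this reads $\int_{-\infty}^0z\,y\chi\,dz=0$, so that $\chi$ changes sign at some $z_1<0$. By Sturm's separation theorem, $\chi$ has at most two zeros, because $u$ has only one. Hence $\chi<0$ for $z<z_1$, $\chi>0$ for $z_1<z<0$, and $\chi'(0)\leqslant0$. It follows that
\begin{equation}\label{neg}
\int_{-\infty}^0z^2y\chi\,dz=\int_{-\infty}^0z(z-z_1)\,y\chi\,dz<0 .
\end{equation}
On the other hand, the function $P=\chi u-2\chi'+z(x_0+z)+2$ vanishes as $z\to-\infty$ and satisfies $P'=-2(\chi-z)$. Integrating and using Eq.~(\ref{chi}), we find
\[
2\int_{-\infty}^0z^2y\chi\,dz=P(0)=2-2\chi'(0)>0 .
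\]
This contradicts Eq.~(\ref{neg}) and proves Eq.~(\ref{key}).

Equation~(\ref{key}) states that $y_\mu(x)$ strictly increases when $x\leqslant0$ is moved to the left at fixed $\mu e^{-x^2/2}$. Every $y_\mu$ decreases for $x\geqslant0$, so $Y(\cdot\,;\lambda)$ attains its maximum at some $x\leqslant0$. Given $\lambda'>\lambda$, choose $x'<x$ such that $\lambda'e^{-x'^2/2}=\lambda e^{-x^2/2}$. Then $y_{\lambda'W}(x')>y_{\lambda W}(x)$ for every $W>0$, and hence $F(\lambda')>F(\lambda)$. The continuity of $F$, and the limit $F\to0$ as $\lambda\to0$, follow from $y_\mu\leqslant\mu e^{-x^2/2}$ by dominated convergence.

It remains to locate $\lambda_c$. Replacing $y$ by $f$ in the exponent of Eq.~(\ref{volterra}) gives, at $x=-3/2$,
\[
y\geqslant fe^{-2af},\qquad a=\int_0^\infty z\,e^{-3z/2-z^2/2}dz=1-\tfrac32e^{9/8}\int_{3/2}^\infty e^{-z^2/2}dz<0.23 .
\]
For $\lambda=\frac54e^{9/8}<4$, we have $f=\frac54W$ at this point. Averaging over $W$ gives $F(\lambda)\geqslant1.25/1.575^2>1/2$. Thus $\lambda_c$ exists, is unique, and is smaller than $4$.

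Finally, Eq.~(\ref{energy}) implies $ye^{2y}\leqslant\mu$. The left-hand side is strictly convex in $y$, so Jensen's inequality gives $Ye^{2Y}<\lambda$. Setting $Y=1/2$ yields $\lambda_c>e/2$. \qed

\end{document}
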